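\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\begin{trivlist} \item[]{\it Proof---}}
{\par\hfill $\square$\end{trivlist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{{\cal H}}
\renewcommand{\d}{{\rm d}}
\newcommand{\dc}{{\rm d}^{\rm c}}
\newcommand{\ddc}{{\rm dd}^{\rm c}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Ball}{{\rm B}}
\newcommand{\T}{{\bf T}}
\title{Compact level sets of Lelong numbers\\ and positive currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a positive plurisubharmonic current of bidimension $(p,p)$ on an
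arbitrary complex manifold and let $c>0$. We prove that the level set
$\{\nu(T,\cdot)\geq c\}$ of the Lelong number is analytic as soon as it is
compact. In particular, Siu's analyticity and decomposition theorems hold for
these currents on every compact complex manifold, K\"ahler or not. Without
compactness, we show that the $p$-dimensional part of a level set is analytic
when the values of $\nu(T,\cdot)$ have a gap below that level. The rest of the
level set need not be contained in any proper analytic set; this answers a
question of Dinh in the negative.
\end{abstract}

\section{Introduction}

Let $T$ be a positive current of bidimension $(p,p)$ on a complex manifold $V$
of dimension $n$, with $1\leq p\leq n-1$. One says that $T$ is
{\it plurisubharmonic} when $\ddc T\geq 0$ and {\it pluriharmonic} when
$\ddc T=0$. Such a current has a Lelong number $\nu(T,x)$ at each point
\cite{Skoda2,AB}, and we are interested in the sets
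$$E_c(T):=\{x\in V,\ \nu(T,x)\geq c\},\qquad c>0.$$
For closed currents, they are analytic by Siu's theorem \cite{Siu}. This
already fails for the integration current on a submanifold multiplied by a
non-constant positive pluriharmonic function. So some hypothesis is needed.

Two kinds of hypothesis have been used. Dinh \cite[Theorem 3]{Dinh}, in a work
later published with Lawrence, assumed that some $E_\delta(T)$ is dense in
$\supp(T)$. He showed that $T=\varphi[X]$ with $X$ analytic, extending a theorem
of King \cite{King}. Recently, Dinh, Nguyen and Nguy\^en \cite{DNN} proved the
analyticity of all the $E_c(T)$, together with a Siu decomposition, when $V$ is
compact K\"ahler. In that case plurisubharmonic currents are pluriharmonic.
Their proof uses the transform of Vigny \cite{Vigny}, tangent currents, and
Tosatti's duality between the pseudoeffective and movable cones. On non-K\"ahler
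compact surfaces, Chiose and Toma \cite{ChioseToma} obtained a decomposition of
positive pluriharmonic currents along compact curves.

We will prove that, for any $V$ and any positive plurisubharmonic current $T$,
{\it every compact connected component of $E_c(T)$ is an analytic set}, and
that $E_c(T)$ is analytic whenever it is compact (Theorem \ref{th_compact}).
Thus the results of Siu hold on all compact complex manifolds, and for currents
with compact support on all complex manifolds (Corollary \ref{cor_Siu}). We will
also prove a local statement which contains the theorem of \cite{Dinh}: if the
set $\{a\leq\nu(T,\cdot)<b\}$ has zero $2p$-dimensional measure for some
$0<a<b$, then $E_b(T)$ is analytic up to a set of zero measure (Theorem
\ref{th_local}). It is asked at the end of \cite{Dinh} whether
$\{\nu(T,\cdot)>0\}$ is analytic when $\nu(T,\cdot)$ takes no value in an
interval $(0,\delta)$. Example \ref{ex} shows that it is not, even for a
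pluriharmonic current in the bidisc.

Our proof uses neither cohomology, nor ${\rm L}^2$ estimates, nor Siu's theorem.
We encode the Lelong numbers in a $1$-form depending on an extra complex
variable. These forms play the role of plurisubharmonic potentials, which do not
exist here. They allow us to add pluriharmonic functions to $\nu(T,\cdot)$,
which leads to a maximum principle. Moreover, their differentials can be
multiplied, which leads to an induction on the bidimension.

Several classical ideas are involved. The passage from currents to $1$-forms is
modelled on the potential of Skoda \cite{Skoda1} and on \cite{Vigny}, with a
weight taken from \cite{DemaillyPaun}. The extra variable and the truncation at
a given level come from Kiselman's attenuation of singularities
\cite{Kiselman}; we write the truncation in the symplectic manner of
Duistermaat and Heckman \cite{DH}. Taking powers of an attenuated current and
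removing their analytic part is inspired by Demailly's self-intersection
inequality \cite{Demailly}.

\section{Lelong forms and maximum principle}

Set $\dc:=\frac{i}{2\pi}(\overline\partial-\partial)$. Positivity of currents is
understood in the weak sense, so the results hold for all the usual notions of
positivity. We write $\H^k$ for the Hausdorff measures, normalized so that the
unit ball of $\C^p$ has $\H^{2p}$ measure $1$. In a chart, set
$\beta_0:=\frac12\ddc|z|^2$ and $\sigma_T:=T\wedge\beta_0^p$. We use the
following known facts, where $T$ is positive plurisubharmonic of bidimension
$(p,p)$.

\begin{itemize}
\item[(F1)] (Jensen formula \cite{Skoda2,AB}) The ratio
$r^{-2p}\sigma_T(\Ball(x,r))$ is non-decreasing in $r$. Its limit $\nu(T,x)$ at
$r=0$ is independent of the coordinates and upper semicontinuous in $x$. The
measure $T\wedge(\ddc\log|z-x|)^p$ has finite mass on
$\Ball(x,r)\setminus\{x\}$. If $T$ is smooth and pluriharmonic, this mass is
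equal to the above ratio.

\item[(F2)] (\cite[2.10.19]{Federer}) We have $\sigma_T\geq c\H^{2p}$ on
$E_c(T)$, so this set has locally finite $\H^{2p}$ measure. The measure
$\sigma_T$ vanishes on $\H^{2p}$-null sets, and on those subsets of
$\{\nu(T,\cdot)=0\}$ which have finite $\H^{2p}$ measure.

\item[(F3)] (\cite{Shiffman}, \cite[2.10.25]{Federer}) If $E\subset\C^n$
satisfies $\H^{2q+s}(E)=0$ with $s>0$, then $\H^s(E\cap L)=0$ for almost every
complex plane $L$ of codimension $q$ through a given point. When $s=1$, almost
every sphere of $L$ centred at this point therefore avoids $E$.
\end{itemize}

A real $2$-form $\Omega$ is called {\it semi-positive} if
$\Omega(\xi,J\xi)\geq0$ for every tangent vector $\xi$, i.e. if its $(1,1)$-part
is positive. In this case {\it $\Omega^j$ is non-negative on every complex
subspace of dimension $j$}. Indeed, for $\epsilon>0$, the segment joining
$\Omega+\epsilon\beta_0$ to $\beta_0$ consists of forms which are
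non-degenerate on this subspace. It follows that the product of $\Omega^j$ with
positive $(1,1)$-forms is non-negative in top degree. We write
$e^\Omega:=\sum\Omega^j/j!$.

Let $H:=\{\tau\in\C,\ {\rm Re}\,\tau<1\}$ and $t:={\rm Re}\,\tau$. Note that
$\dc t=\d({\rm Im}\,\tau)/2\pi$ is closed. A dot will denote the derivative with
respect to $t$.

\begin{definition}\rm
A {\it Lelong form} on $V$ is a smooth real $1$-form
$\Gamma=\gamma_t+\mu_t\,\dc t$ on $V\times H$, where $\gamma_t$ and $\mu_t$ are
a $1$-form and a function on $V$ depending on $t$, with the following
properties.
\begin{itemize}
\item[(L1)] $\d\Gamma+\omega$ is semi-positive for some Hermitian form $\omega$
on $V$.
\item[(L2)] The limit $\nu:=\lim_{t\to-\infty}\mu_t$ is locally bounded, and
$\liminf\mu_{t_j}(x_j)\geq\nu(x)$ whenever $t_j\to-\infty$ and
$\dist(x_j,x)=o(e^{t_j})$.
\end{itemize}
Such a function $\nu$ is called a {\it Lelong function}, and we set
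$E_c:=\{\nu\geq c\}$.
\end{definition}

Let $\Omega_t:=\d\gamma_t$, the differential being taken on $V$. Then
$$\d\Gamma=\Omega_t+\d\mu_t\wedge\dc t+\d t\wedge\dot\gamma_t
+\dot\mu_t\,\d t\wedge\dc t,$$
and the coefficient of $\d t\wedge\dc t$ in $e^{\d\Gamma}$ is
$$\Theta_t:=(\dot\mu_t+\dot\gamma_t\wedge\d\mu_t)\wedge e^{\Omega_t}.$$
Apply the above observation to complex subspaces $L$ tangent to $V$ and to
$L\times\C$. We obtain from (L1) that
\begin{equation}\label{eq_pos}
e^{\omega}\wedge e^{\Omega_t}\geq0\quad\mbox{and}\quad
e^\omega\wedge\Theta_t\geq0\quad\mbox{in top degree on every such $L$.}
\end{equation}
In particular $\dot\mu_t\geq0$. So $\nu$ is upper semicontinuous, and if $\nu<a$
on a compact set, then $\mu_t<a$ there for $t$ negative enough.

Three operations will be used.
\begin{itemize}
\item The pull-back of a Lelong form by a holomorphic map is a Lelong form.
\item Locally, we can add $\dc\rho$ to $\gamma_t$, with $\ddc\rho\geq\omega$.
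This makes $\d\Gamma$ semi-positive and does not change $\mu_t$.
\item If $u$ is pluriharmonic, then {\it $\nu+u$ is a Lelong function}. Indeed,
we can add $u\,\dc t-t\,\dc u$ to $\Gamma$, because the differential
$\d u\wedge\dc t-\d t\wedge\dc u$ of this form has no $(1,1)$-part.
\end{itemize}

Given a real number $a$, fix a smooth non-decreasing function $F:\R\to[0,1]$
which vanishes exactly on $(-\infty,a]$. Let $G_0:=F$ and let $G_j$ be the
primitive of $G_{j-1}$ which vanishes on $(-\infty,a]$.

\begin{lemma}\label{lem_count}
Let $U$ be a bounded open subset of $\C^k$, $k\geq1$. Let $\Gamma$ be a Lelong
form near $\overline U$ such that $\d\Gamma$ is semi-positive and $\mu_s<a$ on
$bU$ for some $s\leq0$. Then, for all distinct points $x_1,\ldots,x_N$ of $U$,
$$\frac1{k!}\int_UF(\mu_s)\,\Omega_s^k\ \geq\ 2^{-k}\sum_{i=1}^NG_k(\nu(x_i)).$$
\end{lemma}

\begin{proof}
For a smooth function $g\leq s$ on $\overline U$, let $\mu_g$ and $\gamma_g$ be
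obtained from $\mu_t$ and $\gamma_t$ by substituting $g(x)$ for $t$. Since
$\mu_g<a$ near $bU$, all the integrands below have compact support in $U$.
Define
$$P_j(g):=\frac1{j!}\int_UG_{k-j}(\mu_g)\,(\d\gamma_g)^j\wedge(\ddc g)^{k-j},
\qquad 0\leq j\leq k.$$
The left hand side in the lemma is $P_k(s)$.

We first show that $P_k(g)\leq P_k(s)$. By Stokes' formula, the derivative of
$P_k$ at $g$ in the direction of a function $f$ is
$$\int_Uf\,F'(\mu_g)\Big(\dot\mu\,\frac{(\d\gamma_g)^k}{k!}
+\dot\gamma\wedge\d\mu_g\wedge\frac{(\d\gamma_g)^{k-1}}{(k-1)!}\Big),$$
where $\dot\mu$ and $\dot\gamma$ are taken at $t=g(x)$. We have
$\d\gamma_g=\Omega_t+\d g\wedge\dot\gamma$ and $\d\mu_g=\d\mu_t+\dot\mu\,\d g$.
The terms containing $\d g$ cancel, and the parenthesis is the top degree part
of $\Theta_t$. It is non-negative, so $P_k$ increases along the segment from
$g$ to $s$.

Next, the form $\Lambda:=\d\gamma_g+\d\mu_g\wedge\dc g$ is semi-positive. Indeed,
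at each point it is the pull-back of $\d\Gamma$ by the complex linear map
$\xi\mapsto(\xi,2\partial g(\xi))$, which transforms $\d t$ and $\dc t$ into
$\d g$ and $\dc g$. If $g$ is plurisubharmonic and $1\leq j\leq k$, Stokes'
formula gives
$$0\leq\frac1{j!}\int_UG_{k-j}(\mu_g)\,\Lambda^j\wedge(\ddc g)^{k-j}
=P_j(g)-P_{j-1}(g).$$
Hence $P_k(s)\geq P_0(g)=\int_UG_k(\mu_g)(\ddc g)^k$.

Now take $g:=\frac14\sum_i\log(|x-x_i|^2+\epsilon^2)-C$, with $C$ so large that
$g\leq s$ for all $0<\epsilon<1$. We have
$$(\ddc g)^k\geq2^{-k}\sum_i
\big({\textstyle\frac12}\ddc\log(|x-x_i|^2+\epsilon^2)\big)^k.$$
The $i$-th term of the sum is the image of a fixed probability measure by
$x\mapsto x_i+\epsilon x$. For each fixed $R$, we have
$g=\frac12\log\epsilon+O(1)$ on $\Ball(x_i,R\epsilon)$. So by (L2),
$\mu_g\geq\nu(x_i)-o(1)$ on this ball. We conclude by letting $\epsilon\to0$
and then $R\to\infty$.
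\end{proof}

In particular, {\it if a Lelong function defined near $\overline U$ is smaller
than $a$ on $bU$, then $E_b\cap U$ is finite for every $b>a$.} This is the
maximum principle that we need.

\begin{lemma}\label{lem_max}
Let $D$ be a domain of $\C^q$, $q\geq1$, and $B$ a ball of $\C^k$ (a point if
$k=0$). Let $\nu$ be a Lelong function near $D\times\overline B$ with $\nu<a$ on
$D\times bB$. Set
$$m(z):=\max\Big(a,\ \max_{w\in\overline B}\nu(z,w)\Big).$$
Then, for $b>a$, the number of points of $E_b$ in $\{z\}\times B$ is locally
bounded in $z$. Moreover, $m$ is equal almost everywhere to a plurisubharmonic
function $\widetilde m$. If $q=1$, then
$\widetilde m(z)=\limsup_{z'\to z,\,z'\not=z}m(z')$ at every point.
\end{lemma}

\begin{proof}
For the first assertion, apply Lemma \ref{lem_count} to the balls
$\{z\}\times B$. Locally in $z$ we can use the same $s$, and the integral
depends continuously on $z$.

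The function $m$ is upper semicontinuous and locally bounded. Assume that $q=1$
and define $\widetilde m$ by the above $\limsup$. Then $\widetilde m$ is upper
semicontinuous and $\widetilde m\leq m$. For each rational $r$, the points of
$\{\widetilde m<r<m\}$ are isolated in this set. So $\widetilde m=m$ outside a
countable set.

Let $D'\subset\subset D$ be a disc and $u$ a harmonic polynomial with $m+u<0$ on
$bD'$. Then $a+u<0$ on $\overline{D'}$, so the Lelong function $\nu+u$ is
negative on the whole boundary of $D'\times B$. Hence, for every $\epsilon>0$,
it exceeds $\epsilon$ at only finitely many points of $D'\times B$. This gives
$\widetilde m+u\leq0$ on $D'$. On $bD'$, the function $m$ is a decreasing limit
of continuous functions. We deduce that the value of $\widetilde m$ at the
centre is at most the mean of $m$ on $bD'$, which is also the mean of
$\widetilde m$. Thus $\widetilde m$ is subharmonic.

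For general $q$, this applies to every complex line. By Fubini's theorem,
$\ddc m\geq0$ in the sense of currents.
\end{proof}

\begin{lemma}\label{lem_drop}
Let $\nu$ be a Lelong function on an open subset of $\C^n$. Let $a<b$ and
$0\leq q\leq n-1$. Assume that $\H^{2q+2}(E_a)=0$. Then, for every point $x$ and
almost every plane $L$ of codimension $q$ through $x$, the set $E_b\cap L$ does
not accumulate at $x$.
\end{lemma}

\begin{proof}
By (F3), we can assume that $\H^2(E_a\cap L)=0$. By (F3) again, there are in $L$
a hyperplane through $x$, and a small sphere of this hyperplane centred at $x$,
which avoids $E_a$. So $x=(0,0)$ has in $L$ a neighbourhood $D\times B$ as in
Lemma \ref{lem_max}, where $D$ is a disc. We have $m=a$ almost everywhere, hence
$\widetilde m=a$. Therefore $m<b$ in a punctured neighbourhood of $0$. Finally,
$E_b$ has only finitely many points in $\{0\}\times B$.
\end{proof}

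\section{Currents and Lelong forms}

In this section we go from currents to Lelong forms, and then back to currents
of a prescribed bidimension. Because the form $\omega$ in (L1) is not closed, we
need a class of currents of mixed degree. We denote by $(\cdot)_j$ the component
of bidimension $(j,j)$.

\begin{definition}\rm
An {\it admissible current of dimension $p$} on $V$ is a sum
$\T=T_p+\cdots+T_n$, where $T_j$ is a real current of bidimension $(j,j)$, such
that $\ddc T_p\geq0$, $\ddc T_j=0$ for $j>p$, and
$(e^\omega\wedge\T)_j\geq0$ for all $j\geq p$ and some Hermitian form $\omega$.
\end{definition}

A positive plurisubharmonic current is admissible. For any admissible $\T$ and
any $(1,1)$-form $\beta\geq\omega$, the currents $S_j:=(e^\beta\wedge\T)_j$,
$j\geq p$, are positive, since $e^\beta=e^{\beta-\omega}\wedge e^\omega$.
Locally we can take $\beta$ closed. Then $\ddc S_j=\ddc T_j$, and (F1) shows
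that $S_j$ has mass $O(r^{2j})$ on balls of radius $r$, locally uniformly. The
same holds for $T_j=\sum_i(-\beta)^i\wedge S_{j+i}/i!$. Thus, for every smooth
$\beta$,
\begin{equation}\label{eq_lower}
(e^\beta\wedge\T)_p-T_p\quad\mbox{has mass $O(r^{2p+2})$ on balls of radius $r$.}
\end{equation}
So we can define $\nu(\T,x):=\nu(S_p,x)$, using any closed $\beta\geq\omega$
near $x$.

\begin{proposition}\label{prop_form}
Let $\T$ be an admissible current of dimension $p$ on $V$, with
$1\leq p\leq n-1$. Then $\nu(\T,\cdot)$ is a Lelong function on every open set
$V'\subset\subset V$.
\end{proposition}

\begin{proof}
{\it The kernel.} Choose finitely many charts $z_l$, and smooth functions
$\chi_l\geq0$ with compact support in these charts, such that $\sum\chi_l^2>0$
on $\overline{V'}$. For $x\in V'$ and $\dist(x,y)<r_0$, with $r_0$ small, set
$$\varrho(x,y):=\sum_l\chi_l(x)^2|z_l(x)-z_l(y)|^2,\qquad
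v:={\textstyle\frac12}\log\varrho.$$
Let $\omega_x$, $\omega_y$ be the pull-backs of $\omega$ by the two projections.
Denote by $\lambda_l$ the quotient of the $l$-th term of $\varrho$ by $\varrho$.
Outside the diagonal we have $\lambda_l\leq C\chi_l^2$. The convexity of
$\log\sum e^{s_l}$ then gives
$$\ddc\log\varrho\geq\sum_l\lambda_l\,\ddc\log\chi_l(x)^2\geq-C\omega_x.$$
On the diagonal, $\ddc\varrho=\sum\chi_l^2\,\ddc|z_l(x)-z_l(y)|^2$. So, if $r_0$
is small, a large multiple $\beta$ of $\ddc\varrho$ satisfies
$\beta+C\omega_x\geq\omega_y$ for $C$ large.

Let $h$ be a smooth convex function with $h(s)=0$ for $s\leq-1$ and $h(s)=s$ for
$s\geq1$. The function
$$\varphi(x,\tau,y):=t+h(v(x,y)-t)$$
is smooth, including on the diagonal. Since $0\leq h'\leq1$, we have
$\ddc\varphi\geq-C\omega_x$ and $0\leq\dot\varphi\leq1$. Let $\chi(x,y)$ be a
cut-off function, equal to $1$ for $\dist(x,y)\leq r_0/3$ and to $0$ for
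$\dist(x,y)\geq2r_0/3$. We take $r_0$ small and $t<t_0$ with $t_0$ very
negative. Then $\varphi<0$, and $\varphi=v$ for $\dist(x,y)\geq r_0/4$. A
translation in $\tau$ will bring us back to $H$. Define
$$K:=\chi\varphi(\ddc\varphi)^p,\qquad
K_j:=K\wedge\frac{\beta^{j-p}}{(j-p)!}\quad\mbox{for } j\geq p.$$

Let $M$ be the space of parameters $(x,\tau)$. We write $\d=\d_M+\d_y$ and
$\dc=\dc_M+\dc_y$. For a current $S$ in the variable $y$, denote by
$\langle S,\Phi\rangle$ the push-forward of $S\wedge\Phi$ to $M$. Set
$$\Gamma:=\sum_{j\geq p}\big\langle T_j,\ \dc_MK_j+2\,\dc_yK_j\big\rangle.$$
This is a smooth real $1$-form on $M$ whose coefficients do not depend on
${\rm Im}\,\tau$. Its term $f\,\d t$ can be removed by subtracting the
differential of a primitive of $f$ in $t$. This changes neither $\d\Gamma$ nor
the coefficient $\mu_t$ of $\dc t$.

{\it Property} (L1). The operators $\d_M\dc_y$ and $\d_y\dc_M$ have the same
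component of type $(1,1)$. Hence
\begin{eqnarray*}
(\d\Gamma)^{1,1}&=&\sum_j\langle T_j,\ddc K_j-\d_y\dc_yK_j\rangle\\
&=&\big\langle(e^\beta\wedge\T)_p,\chi(\ddc\varphi)^{p+1}\big\rangle
+\big\langle\ddc T_p,\chi|\varphi|(\ddc\varphi)^p\big\rangle+R.
\end{eqnarray*}
Here $(e^\beta\wedge\T)_p$ stands for $\sum_i\beta^i\wedge T_{p+i}(y)/i!$. The
term $R$ comes from the derivatives of $\chi$; it is a bounded form on $V'$,
independent of $\tau$.

The two brackets become positive if we replace $\beta$ by $\beta+C\omega_x$ and
$\ddc\varphi$ by $\ddc\varphi+C\omega_x$. Since they have degree $2$ on $M$,
this substitution adds to their sum the form
$C\big(I_{p+1}+(p+1)I_p+pI'\big)\omega_x$, where
$$I_j:=\int\chi\,S_j^x\wedge\alpha^j,\qquad
I':=\int\chi|\varphi|\,\ddc T_p\wedge\alpha^{p-1}.$$
These are integrals in $y$, for $(x,\tau)$ fixed. The form
$\alpha:=\d_y\dc_y\varphi$ is positive, and $S_j^x:=(e^{\beta_x}\wedge\T)_j$,
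where $\beta_x\geq\omega$ is the closed form induced by $\beta$ on the fibre. In
particular, $S^x_j$ is positive plurisubharmonic. Testing $\ddc S_j^x$ on
$\chi\varphi\alpha^{j-1}$ gives
$$I_j+\int\chi|\varphi|\,\ddc T_j\wedge\alpha^{j-1}=O(1),$$
where the right hand side collects the terms with derivatives of $\chi$. Both
terms on the left are non-negative. So $I_p$, $I_{p+1}$ and $I'$ are bounded on
$M$, and (L1) follows.

{\it Computation of $\mu_t$.} Fix $x$. From now on, $\d$ and $\dc$ act in the
variable $y$. The components of $K$ of degrees $0$ and $1$ in $\tau$ are
$$\chi\varphi\alpha^p\qquad\mbox{and}\qquad
p\varphi\,\alpha^{p-1}\wedge(\d\dot\varphi\wedge\dc t+\d t\wedge\dc\dot\varphi).$$
Recall that $\chi=1$ near the support of $\dot\varphi$. In $\Gamma$, the first
component contributes
$\dot\varphi\alpha^p+p\varphi\,\ddc\dot\varphi\wedge\alpha^{p-1}$ to the
coefficient of $\dc t$. The second one contributes
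$-2p(\d\dot\varphi\wedge\dc\varphi+\varphi\,\ddc\dot\varphi)\wedge\alpha^{p-1}$.
The $(p,p)$-part of their sum is
$(p+1)\dot\varphi\alpha^p-p\,\ddc(\varphi\dot\varphi)\wedge\alpha^{p-1}$.
Therefore $\mu_t=\mu'_t+\mu''_t$, with
$$\mu'_t(x):=(p+1)\int\dot\varphi\,S_p^x\wedge\alpha^p,\qquad
\mu''_t(x):=p\int|\varphi|\dot\varphi\,\ddc T_p\wedge\alpha^{p-1}.$$
We have $\dot I_p=p\int\dot\varphi\,\ddc T_p\wedge\alpha^{p-1}$ and
$|\varphi|\leq|t|$. So $0\leq\mu''_t\leq|t|\dot I_p$. As $I_p$ is bounded,
$\dot I_p$ is integrable near $-\infty$. Thus, for each $x$,
\begin{equation}\label{eq_mu2}
\liminf_{t\to-\infty}\mu''_t(x)=0.
\end{equation}

{\it Property} (L2). Let $t_j\to-\infty$ and $\dist(x_j,x)=o(e^{t_j})$. We claim
that $\mu'_{t_j}(x_j)\to\nu(\T,x)$. Choose coordinates centred at $x$ such that
$\varrho(x,y)=|y|^2+O(|y|^3)$, and put $v_0:=\log|y|$. By (\ref{eq_lower}), we
can replace $S_p^{x_j}$ by $S:=S_p^x$. Dilate the variable $y$ by the factor
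$e^{-t_j}$. The dilated currents $S^{(j)}$ have locally bounded masses. The
dilated forms $(p+1)\dot\varphi\alpha^p$ are supported in a fixed ball and
converge uniformly to
$$\Phi:=(p+1)(1-h'(v_0))\,(\ddc h(v_0))^p.$$
This form is supported in $\{|v_0|\leq1\}$. Since
$$\beta_0^p=e^{2pv_0}\big((\ddc v_0)^p
+2p\,\d v_0\wedge\dc v_0\wedge(\ddc v_0)^{p-1}\big),$$
we can write $\Phi=f_1(v_0)\beta_0^p+f_2(v_0)(\ddc v_0)^p$, with $f_1$, $f_2$
supported in $[-1,1]$ and
$$f_1(s)=\frac{p+1}2\,(1-h'(s))\,h'(s)^{p-1}h''(s)\,e^{-2ps}.$$
By (F1), the mass of $S^{(j)}\wedge(\ddc v_0)^p$ on $\{|v_0|\leq1\}$ tends to
$0$, and the mass of $S^{(j)}\wedge\beta_0^p$ on $\{v_0<s\}$ tends to
$\nu(\T,x)e^{2ps}$. The claim follows, because
$$\int f_1(s)\,\d(e^{2ps})=p(p+1)\int_0^1(1-r)r^{p-1}\d r=1.$$
Now $\mu_t(x)$ is monotone by (L1). The claim and (\ref{eq_mu2}) show that its
limit is $\nu(\T,x)$. The claim and the inequality $\mu_t\geq\mu'_t$ then give
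(L2).
\end{proof}

In the opposite direction, we have the following result.

\begin{proposition}\label{prop_current}
Let $\nu$ be a Lelong function on $V$. Let $a<c$ and $1\leq q\leq n-1$. Assume
that $\H^{2q+2}(E_a)=0$. Then there are an admissible current $\T$ of dimension
$q$ on $V$ and $\delta>0$, such that $\nu(\T,\cdot)\geq\delta$ on $E_c$ and
$\nu(\T,\cdot)=0$ outside $E_a$.
\end{proposition}

\begin{proof}
Set $k:=n-q$ and fix $b$ with $a<b<c$. We use the functions $F$ and $G_j$
associated with the threshold $b$. For $t\leq0$, consider the smooth closed form
\begin{equation}\label{eq_Psi1}
\Psi_t:=e^{\Omega_0}-\d\int_t^0F(\mu_s)\,\dot\gamma_s\wedge e^{\Omega_s}\,\d s.
\end{equation}
The differential of the integrand is
$\partial_s\big(F(\mu_s)e^{\Omega_s}\big)-F'(\mu_s)\Theta_s$. Hence
\begin{equation}\label{eq_Psi2}
\Psi_t=(1-F(\mu_0))\,e^{\Omega_0}+F(\mu_t)\,e^{\Omega_t}
+\int_t^0F'(\mu_s)\,\Theta_s\,\d s.
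\end{equation}
Let $\T^t$ be the sum of the components of $\Psi_t$ of bidegree $(j,j)$, for
$0\leq j\leq k$. These components are $\ddc$-closed, because $\Psi_t$ is closed.
By (\ref{eq_pos}) and (\ref{eq_Psi2}), $\T^t$ is admissible of dimension $q$,
with the form $\omega$ of (L1). By (\ref{eq_Psi1}), on every compact subset of
$V\setminus E_b$ it is independent of $t$ when $t$ is negative enough.

We show that the masses of $\T^t$ are locally bounded. Take a chart at a point
$x$, and a form $\beta=\ddc\rho\geq\omega$ in this chart. Let $1\leq j\leq k$.
By Lemma \ref{lem_drop}, there is a ball centred at $x$, in a plane of dimension
$j$, whose boundary avoids $E_b$. Choose $s$ such that $\mu_s<b$ on this
boundary. This inequality persists for all nearby balls $B$ in nearby affine
planes. By (\ref{eq_Psi1}) and Stokes' formula, $\int_Be^\beta\wedge\Psi_t$ does
not depend on $t\leq s$.

We integrate over families of parallel planes. This shows that the positive
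measures $(e^\beta\wedge\T^t)_{n-j}\wedge\pi^*(\beta_0^{n-j})$ have bounded mass
near $x$, for $\pi$ in a non-empty open set of linear maps $\C^n\to\C^{n-j}$.
The corresponding forms $\pi^*(\beta_0^{n-j})$ span the space of constant forms
of bidegree $(n-j,n-j)$. So the components of $e^\beta\wedge\T^t$ of bidimension
at least $q$ have bounded mass near $x$, and so does $\T^t$.

Let $\T$ be a limit of $\T^t$ along a sequence $t\to-\infty$. It is admissible.
It is smooth outside $E_b$, so its Lelong number vanishes there.

Finally, let $x\in E_c$ and $S^t:=(e^\beta\wedge\T^t)_q$. Fix a small $r>0$. By
(F1) and Crofton's formula,
$$r^{-2q}\sigma_{S^t}(\Ball(x,r))
=\int_{\Ball(x,r)}S^t\wedge(\ddc\log|z-x|)^q
=\int\Big(\int_{L\cap\Ball(x,r)}S^t\Big)\d L,$$
where $\d L$ is the invariant probability measure on the $k$-planes through $x$.
By (\ref{eq_Psi2}), we have $S^t\geq F(\mu_t)(\Omega_t+\beta)^k/k!\geq0$ on $L$.
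For almost every $L$, Lemma \ref{lem_drop} gives a smaller ball in $L$, centred
at $x$, whose boundary avoids $E_b$. Apply Lemma \ref{lem_count} to
$\Gamma+\dc\rho$ on this ball. For $t$ negative enough, the inner integral is at
least $\delta:=2^{-k}G_k(c)>0$. By Fatou's lemma, the trace measure of
$(e^\beta\wedge\T)_q$ gives mass at least $\delta r^{2q}$ to
$\overline\Ball(x,r)$. Thus $\nu(\T,x)\geq\delta$.
\end{proof}

\section{Level sets of positive Hausdorff measure}

Let $T$ be a positive plurisubharmonic current of bidimension $(p,p)$ on $V$. In
this section we write $\nu:=\nu(T,\cdot)$ and $E_c:=E_c(T)$. For $b>0$, let
$A_b$ be the set of points $x$ such that $\H^{2p}(E_c\cap U)>0$ for every
$0<c<b$ and every neighbourhood $U$ of $x$. It is a closed subset of $E_b$, and
$\H^{2p}(E_b\setminus A_b)=0$.

\begin{theorem}\label{th_local}
Let $T$ be a positive plurisubharmonic current of bidimension $(p,p)$ on a
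complex manifold $V$, and let $b>0$. Assume that one of the following conditions
holds:
\begin{itemize}
\item[\rm(i)] $\H^{2p}(\{\nu>b\})=0$;
\item[\rm(ii)] $\H^{2p}(\{a\leq\nu<b\})=0$ for some $0<a<b$.
\end{itemize}
Then $A_b$ is an analytic subset of pure dimension $p$ of $V$ (possibly empty),
and $T\geq b[A_b]$.
\end{theorem}

\begin{remark}\rm
If $E_\delta$ is dense in $\supp(T)$, then $\supp(T)=E_\delta$ and (ii) holds
with $b=\delta$. By (F2), $T$ has no mass on $E_\delta\setminus A_\delta$. So
$\supp(T)=A_\delta$ is analytic. With the support theorem of Bassanelli
\cite{Bassanelli}, this gives back \cite[Theorem 3]{Dinh}.
\end{remark}

The problem is local, so we take for $V$ a ball of $\C^n$. By Proposition
\ref{prop_form}, we can assume that $\nu$ is a Lelong function. We need two
lemmas. The first one gives the last assertion of the theorem; it is also a
consequence of \cite{Bassanelli}.

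\begin{lemma}\label{lem_cut}
If $A\subset E_b$ is analytic of pure dimension $p$, then $T\geq b[A]$.
\end{lemma}

\begin{proof}
The singular part of $A$ carries no mass, so we can assume that $A=\{w=0\}$ in
coordinates $(z,w)\in\C^p\times\C^{n-p}$. Let $\kappa(w)$ be a test function
equal to $|w|^2$ near $0$, and $\psi$ a test form of bidegree $(p-1,p-1)$. As
$\epsilon\to0$, the forms $\epsilon^2\kappa(w/\epsilon)\psi$ tend uniformly to
$0$. Their $\ddc$ are bounded and tend pointwise to $1_A\,\ddc|w|^2\wedge\psi$.
Since $T$ and $\ddc T$ have order $0$, we get $1_AT\wedge\ddc|w|^2=0$. By
positivity, $1_AT$ is then given by a measure on $A$ times the unit tangent
$(p,p)$-vector of $A$. By (F2), this measure is at least $b\H^{2p}$.
\end{proof}

\begin{lemma}\label{lem_proj}
Let $E\subset\subset V$ be a $\sigma$-compact subset of $E_c$ with
$\H^{2p}(E)>0$. Then $\pi(E)$ has positive Lebesgue measure for almost every
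linear map $\pi:\C^n\to\C^p$.
\end{lemma}

\begin{proof}
The integral $\int_ET\wedge\pi^*(\beta_0^p)$ is a real polynomial in $\pi$. Its
sum over the coordinate projections is $\sigma_T(E)$, which is positive by (F2).
So the integral is positive for almost every $\pi$. It remains to see that the
measure $\pi_*(\chi T)$ is absolutely continuous for every test function $\chi$.
We have
$$\ddc(\chi T)=\chi\,\ddc T-\ddc\chi\wedge T
+\d(\dc\chi\wedge T)-\dc(\d\chi\wedge T).$$
Thus the Laplacian of $\pi_*(\chi T)$ is a sum of compactly supported measures
and of first derivatives of such measures. The Newton kernel and its gradient
are locally integrable, so $\pi_*(\chi T)$ is an integrable function.
\end{proof}

\begin{trivlist}\item[]{\it Proof of Theorem \ref{th_local}---}
Write $A:=A_b$ and assume that $0\in A$. In case (i), put $a:=b/2$. Choose a
linear projection $\pi$ onto $\C^p$ such that $\H^1(E_a\cap\ker\pi)=0$, and such
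that Lemma \ref{lem_proj} applies to all the sets $E_c\cap U$ of positive
measure, where $c$ is rational and $U$ is in a countable basis of relatively
compact open sets. Take linear coordinates with $\pi(z,w)=z$. There is a
neighbourhood $D\times B$ of $0$ with $\nu<a$ on $D\times bB$. We replace $V$ by
it, so $\pi$ is proper on $A$. Fix $a'$ with $a<a'<b$. By Lemma \ref{lem_max},
after shrinking $D$, the fibres of $\pi$ on $E_{a'}$ have bounded cardinality.
Hence every point has arbitrarily small neighbourhoods $D'\times B'$, with $D'$
connected, such that $\nu<a'$ on $D'\times bB'$.

{\it The map $\pi:A\to D$ is open.} Take such a neighbourhood of a point
$(z_0,w_0)\in A$. Let $\widetilde m$ be given by Lemma \ref{lem_max} on
$D'\times B'$, with the threshold $a'$. By the choice of $\pi$, we have
$\widetilde m(z_0)\geq b$. In case (i), $\widetilde m\leq b$, so
$\widetilde m=b$ by the maximum principle. In case (ii), the function
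$\min(\widetilde m,b)$ takes only the values $a'$ and $b$ almost everywhere. It
belongs to ${\rm W}^{1,2}_{\rm loc}$, because $\widetilde m$ is locally bounded
and plurisubharmonic. So it is constant almost everywhere, and the constant is
$b$. In both cases, almost every fibre $\{z\}\times B'$ meets $E_b$, hence also
$A$. Since $A$ is closed, every fibre meets $A$. This proves the openness.

Let $N$ be the maximal cardinality of the fibres of $\pi:A\to D$. The set $D_0$
where it is attained is open. Locally over $D_0$, the set $A$ is the union of
$N$ disjoint graphs of continuous maps $s_1,\ldots,s_N$.

{\it These maps are holomorphic.} Let $s$ be one of them and $u$ the real part
of a holomorphic polynomial. Put $u_s(z):=u(z,s(z))$ and
$\nu_s(z):=\nu(z,s(z))$. Take a neighbourhood $D'\times B'$ of a point
$(z_0,s(z_0))$, as above, in which $A$ is the graph of $s$. We can assume that
$u$ vanishes at this point. Let $\lambda\in\R$ satisfy $|\lambda u|<(b-a')/3$ on
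$D'\times\overline{B'}$. Then Lemma \ref{lem_max} applies to $\nu+\lambda u$
with the threshold $(a'+b)/2$. It gives a function $m_\lambda$ with
$\ddc m_\lambda\geq0$.

In case (i), for almost every $z$ we have $\nu_s(z)=b$, and $\nu<b$ at the other
points of the fibre. Only finitely many of these points are in $E_{a'}$. So
$m_\lambda(z)=b+\lambda u_s(z)$ for $\lambda$ small enough, depending on $z$.
The functions $(m_\lambda-b)/\lambda$ are essentially bounded by $\sup|u|$.
Letting $\lambda$ tend to $0$ from each side, we obtain $\ddc u_s=0$.

In case (ii), for almost every $z$ we have $\nu<a$ at the points of the fibre
other than $(z,s(z))$. Hence $m_\lambda=\nu_s+\lambda u_s$ almost everywhere.
Any $\lambda\in\R$ is allowed if $D'\times B'$ is small enough, and $z_0$ is
arbitrary. So $\ddc\nu_s+\lambda\,\ddc u_s\geq0$ on the domain of $s$, for every
$\lambda\in\R$. Again $\ddc u_s=0$.

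In both cases, if $f$ is a component of $s$, then $f$ and $z_1f$ are
pluriharmonic. Thus $\d z_1\wedge\overline\partial f=0$, and $f$ is holomorphic.

{\it Conclusion.} We finish with a classical argument. Choose a linear form
$\ell(w)$ which separates the points of one fibre over $D_0$. The function
$\prod_{i\not=j}\ell(s_i-s_j)$ is holomorphic on $D_0$. It tends to $0$ at the
points of $D\cap bD_0$, since the fibres there have fewer than $N$ points. By
Rad\'o's theorem, its extension by $0$ is holomorphic on $D$. So
$D\setminus D_0$ is contained in a hypersurface. For every linear form $\ell'$,
the bounded function $\prod_i\ell'(w-s_i(z))$ therefore extends holomorphically
to $D\times B$. The common zero set of these functions is the closure of the
union of the graphs. It has pure dimension $p$, and it is equal to $A$ because
$\pi$ is open on $A$.
\par\hfill $\square$
\end{trivlist}

\section{Compact level sets}

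We can now state the main result.

\begin{theorem}\label{th_compact}
Let $T$ be a positive plurisubharmonic current of bidimension $(p,p)$ on a
complex manifold $V$, and let $c>0$. Then every compact open subset $K$ of
$E_c(T)$ is an analytic subset of $V$ of dimension at most $p$. In particular,
every compact connected component of $E_c(T)$ is analytic, and $E_c(T)$ is
analytic if it is compact.
\end{theorem}

We first show that the level sets are contained in analytic sets.

\begin{proposition}\label{prop_contained}
Let $\nu$ be a Lelong function on a complex manifold $V$ of dimension $n$. Let
$a<c$ and $0\leq q\leq n-1$. Assume that $E_a$ is compact and
$\H^{2q+2}(E_a)=0$. Then $E_c$ is contained in a compact analytic set of
dimension at most $q$.
\end{proposition}

\begin{proof}
We use induction on $q$. If $q=0$, the compact set $E_c$ has no accumulation
point by Lemma \ref{lem_drop}, so it is finite.

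Let $q\geq1$, and let $\T$ and $\delta$ be given by Proposition
\ref{prop_current}. The function $\nu(\T,\cdot)$ is upper semicontinuous and
vanishes outside the compact set $E_a$. Let $b$ be its essential supremum with
respect to $\H^{2q}$, and suppose that $b\geq\delta/2$. Let $A$ be the
intersection, over $0<b'<b$, of the supports of the restrictions of $\H^{2q}$ to
$\{\nu(\T,\cdot)\geq b'\}$. These supports are nested non-empty compact subsets
of $E_a$, so $A$ is compact and non-empty.

Apply Theorem \ref{th_local}(i) locally to $(e^\beta\wedge\T)_q$, with
$\beta\geq\omega$ closed. We find that $A$ is analytic of pure dimension $q$ and
that $(e^\beta\wedge\T)_q\geq b[A]$. By (\ref{eq_lower}), this current has the
same restriction to $A$ as $(e^\omega\wedge\T)_q$. Hence $\T-b[A]$ is
admissible, with the same $\omega$. Its Lelong number is equal to that of $\T$
outside $A$.

We repeat this operation as long as the essential supremum is at least
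$\delta/2$. The volumes of the non-empty analytic sets of pure dimension $q$
contained in $E_a$ are bounded below by a positive constant, by (F1). So each
step removes a fixed positive amount from the finite mass of
$(e^\omega\wedge\T)_q$ on $E_a$. The process therefore stops. We obtain a
compact analytic set $X$ of dimension at most $q$, and an admissible current
$\T'$, such that $\nu(\T',\cdot)=\nu(\T,\cdot)$ outside $X$ and the compact set
$\{\nu(\T',\cdot)\geq\delta/2\}$ has zero $\H^{2q}$ measure.

By Proposition \ref{prop_form}, $\nu(\T',\cdot)$ is a Lelong function near
$E_a$. By the induction hypothesis, $\{\nu(\T',\cdot)\geq\delta\}$ is contained
in a compact analytic set $X'$ of dimension at most $q-1$. Then
$E_c\subset X\cup X'$.
\end{proof}

\begin{trivlist}\item[]{\it Proof of Theorem \ref{th_compact}---}
Write $\nu:=\nu(T,\cdot)$. Choose an open set $U\subset\subset V$ containing $K$
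such that $E_c(T)\cap\overline U=K$. By upper semicontinuity, there is
$0<a<c$ with $\nu<a$ on $bU$. We replace $V$ by $U$. Now $E_c(T)=K$, the set
$E_a(T)$ is compact, and $\nu$ is a Lelong function by Proposition
\ref{prop_form}. By (F2), we can apply Proposition \ref{prop_contained} with
$q=p$. So $K$ is contained in a compact analytic set $Y$ of dimension at most
$p$. Decreasing sequences of compact analytic sets are stationary, so we can
take $Y$ minimal.

Suppose that an irreducible component $Y_0$ of $Y$ is not contained in $K$. By
minimality, it has dimension $k\geq1$. Let $f:\widetilde Y\to Y_0$ be a
resolution of singularities. Then $\nu\circ f$ is a Lelong function on the
compact connected manifold $\widetilde Y$. By Lemma \ref{lem_max}, with $B$ a
point, it is equal almost everywhere to a plurisubharmonic function, hence to a
constant $c_0$. Upper semicontinuity gives $\nu\geq c_0$ on all of $Y_0$. So
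$c_0<c$.

For $c_0<a'<c$, the set $\{\nu\circ f\geq a'\}$ is compact and has zero
$\H^{2k}$ measure. By Proposition \ref{prop_contained}, $f^{-1}(K)$ is contained
in an analytic set $Z$ of dimension at most $k-1$. By Remmert's theorem, $f(Z)$
is analytic. We can therefore replace $Y_0$ by $f(Z)$ in $Y$, which contradicts
the minimality. Thus $K=Y$.

Finally, a compact connected component of a locally compact Hausdorff space has
a compact open neighbourhood. So a compact component of $E_c(T)$ is a component
of such a set $K$, and it is analytic.
\par\hfill $\square$
\end{trivlist}

\begin{corollary}\label{cor_Siu}
Let $T$ be a positive plurisubharmonic current of bidimension $(p,p)$ on a
complex manifold $V$. Assume that $V$, or only $\supp(T)$, is compact. Then
$E_c(T)$ is analytic of dimension at most $p$ for every $c>0$. Moreover,
$$T=\sum_{i\in I}\lambda_i[X_i]+R,$$
where $(X_i)$ is an at most countable family of compact irreducible analytic
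sets of dimension $p$, the $\lambda_i$ are positive numbers, and $R$ is a
positive plurisubharmonic current such that $E_c(R)$ is analytic of dimension at
most $p-1$ for every $c>0$. If $T$ is carried by a set of $\sigma$-finite
$\H^{2p}$ measure, then $R=0$ and $T$ is closed.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{th_compact}. Let $X_i$ be the
distinct irreducible components of dimension $p$ of the sets $E_c(T)$, and put
$\lambda_i:=\inf_{X_i}\nu(T,\cdot)$. The currents $[X_i]$ are mutually singular.
So, by Lemma \ref{lem_cut}, $R:=T-\sum\lambda_i[X_i]$ is positive. It has
compact support and $\ddc R=\ddc T$. Hence $E_c(R)$ is analytic. A component of
dimension $p$ of $E_c(R)$ would be one of the $X_i$. We would then have
$\nu(T,\cdot)\geq\lambda_i+c$ on $X_i$, which is impossible. By (F2), $R$ has
therefore no mass on sets of finite $\H^{2p}$ measure. This gives the last
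assertion.
\end{proof}

The following example shows that the set $E_b\setminus A_b$ in Theorem
\ref{th_local} cannot be ignored. It also shows that, without compactness, a
level set need not even be contained in a proper analytic set.

\begin{example}\label{ex}\rm
Let $V$ be the unit bidisc, with coordinates $(z,w)$, and let $Z:=\{z=0\}$. For
$j\geq1$, set $z_j:=e^{-4^j}$, $w_j:=2^{-j}$, $x_j:=(z_j,w_j)$ and
$$u_j:=\max\big(\log|z-z_j|,\log|w-w_j|\big),\qquad
u:=\sum_{j\geq1}4^{-j}u_j.$$
The discs $\{|w-w_j|<2^{-j-2}\}$ are disjoint, and $4^{-j}u_j(0,w)\geq-1$. So
$$u(0,w)\geq-1-\sum_{j\geq1}4^{-j}(j+2)\log2>-2.$$
In particular, $u$ is plurisubharmonic. Define
$$T:=\big(3+u(0,w)\big)[Z]-\log|z|\,\ddc u.$$
The function $u_j$ is the mean, over $|\zeta|=1$, of $\log|\ell|$ with
$\ell:=w-w_j-\zeta(z-z_j)$. The currents $\log|z|\,[\ell=0]$ have uniformly
bounded mass in $V$, so $T$ is a well defined positive current. The currents
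$\log|\ell|\,[Z]$ and $\log|z|\,[\ell=0]$ have the same $\ddc$, namely the Dirac
mass at $Z\cap\{\ell=0\}$. Hence $T$ is pluriharmonic.

Since $T\geq[Z]$, we have $\nu(T,\cdot)\geq1$ on $Z$. The Lelong number of
$\ddc u_j$ is $1$ at $x_j$ and $0$ elsewhere. So
$\nu(T,x_j)=-4^{-j}\log z_j=1$, and $\nu(T,\cdot)$ vanishes at the other points
outside $Z$. Thus
$$\{\nu(T,\cdot)>0\}=E_1(T)=Z\cup\{x_1,x_2,\ldots\}.$$
This set is not contained in any proper analytic germ at $0$. Indeed, let $f$ be
a non-zero holomorphic germ. After dividing by a power of $z$, we can assume
that $f(0,w)$ has finite order $N$ at $0$. Then
$|f(x_j)|\geq C^{-1}2^{-Nj}-Ce^{-4^j}>0$ for $j$ large. This answers the last
question of \cite{Dinh} in the negative.
\end{example}

\section{Further remarks}

The proof of Theorem \ref{th_compact} applies to every non-negative Lelong
function on a compact complex manifold: its level sets are analytic. Currents
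are needed there only as an intermediate step in the induction.

Compactness enters through the fact that the essential supremum of the Lelong
number is attained at each stage of Proposition \ref{prop_contained}, so that
the analytic part comes with a constant weight. In Example \ref{ex}, the weight
on $Z$ is not constant, and $T$ is no longer plurisubharmonic once its part on
$Z$ has been removed. The oscillations of the weight near the points $w_j$ are
what allow the points $x_j$ to accumulate on $Z$.

On a compact K\"ahler manifold, the proof in \cite{DNN} also produces a positive
closed $(1,1)$-current whose Lelong numbers dominate those of $T$. On a general
compact manifold, one can ask for a single quasi-plurisubharmonic function with
this property. Our method treats one level at a time and does not settle this
question.

\end{document}
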